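# Endogenous completeness from one energy inequality: a short proof of the Kramkov–Predoiu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramkov and Predoiu proved that prices defined as conditional expectations of dividends have the martingale representation property, provided the data are analytic in time and the terminal dividends have a Jacobian of full rank. We give a short Hilbert space proof of the full theorem. The parabolic estimates all come from one inequality, obtained by integrating by parts twice. Analyticity comes from a change of time and a Neumann series. The proof also shows that Hölder continuity in time can be replaced by boundedness.

## 1. The theorem

Call a Borel function $k$ on $[0,1]\times\mathbb R^d$ *regular* if it is bounded and $t\mapsto k(t,\cdot)$ is an analytic map from $(0,1)$ to $L^\infty(\mathbb R^d)$. Here "analytic" means locally given by a norm-convergent power series. Sums and products of regular functions are regular.

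Let $J\ge d$, and let $j$ run over $1,\dots,J$. Assume the following, for some $N>0$.

* **(H1)** The entries of $b(t,x)\in\mathbb R^d$ and $\sigma(t,x)\in\mathbb R^{d\times d}$ are regular. The matrix $\sigma$ has a bounded inverse and is uniformly continuous in $x$, uniformly in $t$.
* **(H2)** The functions $F^j(x)$ and $G(x)>0$ are weakly differentiable, with partial derivatives bounded by $e^{N(1+|x|)}$. The Jacobian matrix of $F=(F^j)$ has rank $d$ almost everywhere.
* **(H3)** The functions $\alpha^j$, $\beta$, $\gamma^1,\dots,\gamma^d$, $e^{-N|x|}f^j$ and $e^{-N|x|}g^j$ are regular.

As in [KP], $F^j$ and $G$ are identified with their continuous versions. The remark at the end shows that this convention loses nothing.

Let $X$ be the weak solution of
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0\in\mathbb R^d,$$
on $(\Omega,\mathcal F_1,\mathbb P)$, where $(\mathcal F_t)_{t\in[0,1]}$ is the completed filtration of $X$. Write $\int_0^t k$ for $\int_0^tk(s,X_s)\,ds$, and define
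$$\frac{d\tilde{\mathbb P}}{d\mathbb P}=\exp\Big(\int_0^1\gamma(s,X_s)\,dW_s-\frac12\int_0^1|\gamma|^2\Big),\qquad \xi=G(X_1)e^{\int_0^1\beta},\qquad Y_t=\tilde{\mathbb E}[\xi\mid\mathcal F_t],$$
$$\psi^j=F^j(X_1)e^{\int_0^1\alpha^j}+\int_0^1r^j_t\,dt,\qquad r^j_t=f^j(t,X_t)e^{\int_0^t\alpha^j}+\frac{g^j(t,X_t)}{Y_t}e^{\int_0^t(\alpha^j+\beta)}.$$

**Theorem.** *Under (H1)–(H3), the equivalent probability measure $d\mathbb Q=(\xi/Y_0)\,d\tilde{\mathbb P}$ and the $\mathbb Q$-martingale $S_t=\mathbb E^{\mathbb Q}[\psi\mid\mathcal F_t]$ are well defined. Every $\mathbb Q$-local martingale $M$ has the form $M=M_0+\int\Theta\,dS$ for a predictable $S$-integrable process $\Theta$.*

The main theorem of Kramkov and Predoiu [KP] is this statement with an extra hypothesis: the $L^\infty$-valued maps in (H1) and (H3) are Hölder continuous on $[0,1]$.

### Previous work

Anderson and Raimondo [AR] treated Brownian $X$. Hugonnier, Malamud and Trubowitz [HMT] and Riedel and Herzberg [RH] treated diffusions with coefficients that are smooth or analytic in $x$. For rough coefficients, the only proof I know is that of [KP]. The later papers [K] and [S] quote its results. The paper [KPu] proves a genericity theorem, which does not decide completeness for a given $\mathbb Q$.

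We keep the strategy of these papers. The volatility of $S$ is a function of $(t,X_t)$. Up to invertible factors, that function is analytic in $t$ and has full rank at $t=1$, so it has full rank almost everywhere. The difficulty is to justify this for rough coefficients.

### What is new

We replace the machinery used for that justification.

| Step | In [KP] | Here |
|---|---|---|
| Solving the backward equation | $L^p$ resolvent estimates and non-autonomous analytic semigroups | Lemma 1 and Lions' variational theorem |
| Continuity of the solution and its gradient at $t=1$ | Hölder maximal regularity, fractional powers, complex interpolation | Already part of the previous step |
| Analyticity in time | The Kato–Tanabe theorem [KT] | Proved in Lemma 2 |
| $X$ spends no time in null sets | [SV, Theorem 9.1.9] | Proved in Lemma 3, from Lemma 1 |
| Identifying the volatility | The Itô–Krylov formula and Sobolev embeddings | The ordinary Itô formula and Lemma 3 |

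The key observation is that the generator of $X$, though not in divergence form, is coercive for the triple $H^2\subset H^1\subset L^2$. The middle space $H^1$ is exactly the one in which the rank argument needs continuity at $t=1$. This is also why we need no continuity of the coefficients at $t=1$.

The individual devices are classical. Testing an elliptic operator against $\Delta z$ goes back to Bernstein, Ladyzhenskaya and Sobolevskii. Lemma 2 is Angenent's parameter trick [A], localized as in [EPS]. Lemma 3 combines an $H^{-1}$ estimate for the Fokker–Planck equation (compare [F]) with Nash's Fourier splitting [N]. Pointwise analytic versions, as in Lemma 5, are also used in [KPu].

### What we quote

Besides basic stochastic calculus and basic properties of $H^k$, we use two results. Neither involves analyticity. The first belongs to the setting of the theorem and is used in the same way in [KP].

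**Fact A** ([SV, Theorem 7.2.1] and [J, Section XI.1(a)]). *Under (H1), $X$ exists and is unique in law. Consequently every $\mathbb P$-local martingale of $(\mathcal F_t)$ is a constant plus a stochastic integral with respect to $W$.*

The second is the parabolic analogue of the Lax–Milgram lemma, stated with time reversed.

**Fact B** (J.-L. Lions; see [B, Theorem 10.9] or [ADF, Section 3]). *Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces. Then $\mathcal Z=L^2(0,1;V)\cap H^1(0,1;V')$ embeds continuously in $C([0,1];H)$. Let $A(t):V\to V'$ be uniformly bounded linear operators, weakly measurable in $t$, such that*
$$\langle A(t)z,z\rangle\le-\kappa\|z\|_V^2+C\|z\|_H^2$$
*for some $\kappa>0$ and $C$. Then $z\mapsto(z'+Az,\,z(1))$ is an isomorphism of $\mathcal Z$ onto $L^2(0,1;V')\times H$.*

## 2. The energy inequality and two consequences

Let $(\cdot,\cdot)$ be the inner product of $L^2=L^2(\mathbb R^d)$. On $H^k=H^k(\mathbb R^d)$ use the norm $\|z\|_k=\|(1-\Delta)^{k/2}z\|_{L^2}$. Then
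$$\|\Delta z\|_0=\|\nabla^2z\|_0,\qquad \|\nabla^2z\|_0^2\le\|z\|_2^2\le\|\nabla^2z\|_0^2+2\|z\|_1^2 .$$
Repeated spatial indices are summed, matrices carry the Euclidean norm, and $C$ denotes constants that may change from line to line. Let $\eta_\varepsilon\ge0$ be a smooth even mollifier supported in $\{|x|\le\varepsilon\}$.

Put $a=\frac12\sigma\sigma^*$. By (H1), $a\ge\theta I$ for some $\theta>0$. Also $|a(t,x)-a(t,y)|\le\omega(\varepsilon)$ whenever $|x-y|\le\varepsilon$, where $\omega(0+)=0$. We consider operators
$$A(t)=a^{il}\partial_{il}+B^i\partial_i+q,\qquad B^i,\ q\ \text{ regular}.\tag{1}$$
For such an operator, $t\mapsto A(t)\in\mathcal L(H^2,L^2)$ is bounded, and is analytic on $(0,1)$. The generator $L=a^{il}\partial_{il}+b^i\partial_i$ of $X$ has this form.

**Lemma 1 (energy inequality).** *There are $\kappa>0$ and $C$ such that*
$$\big(A(t)z,(1-\Delta)z\big)\le-\kappa\|z\|_2^2+C\|z\|_1^2\qquad(z\in H^2,\ 0\le t\le1).$$

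*Proof.* We may assume $z\in C_c^\infty$. Fix $\varepsilon$ with $\omega(\varepsilon)\le\theta/2$, and let $\bar a=\eta_\varepsilon*a(t,\cdot)$. Then $\bar a\ge\theta I$, $|a-\bar a|\le\theta/2$ and $|\nabla\bar a|\le C$. Two integrations by parts give
$$(\bar a^{il}\partial_{il}z,\Delta z)=\int\bar a^{il}\,\partial_{ik}z\,\partial_{lk}z+\int\big(\partial_l\bar a^{il}\,\partial_{ik}z-\partial_k\bar a^{il}\,\partial_{il}z\big)\partial_kz\ \ge\ \theta\|\nabla^2z\|_0^2-C\|z\|_2\|z\|_1 .$$
Replacing $\bar a$ by $a$ changes the left side by at most $\frac\theta2\|\nabla^2z\|_0^2$. Every other term of $(Az,(1-\Delta)z)$ is bounded by $C\|z\|_2\|z\|_1$. Hence
$$(Az,(1-\Delta)z)\le-\tfrac\theta2\|z\|_2^2+C\|z\|_2\|z\|_1,$$
and Young's inequality finishes the proof. ∎

Take $V=H^2$ and $H=H^1$. Then $V'=L^2$, with the pairing $\langle h,z\rangle=(h,(1-\Delta)z)$, which extends the inner product of $H^1$. Lemma 1 is precisely the coercivity hypothesis of Fact B. From now on,
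$$\mathcal Z=L^2(0,1;H^2)\cap H^1(0,1;L^2)\subset C([0,1];H^1).$$

**Lemma 2 (analyticity).** *Let $\Phi\in H^1$, and let $h\in L^2(0,1;L^2)$ be analytic from $(0,1)$ to $L^2$. Then the solution $z\in\mathcal Z$ of*
$$z'+Az+h=0,\qquad z(1)=\Phi$$
*is analytic from $(0,1)$ to $H^1$.*

*Proof.* Fix $s\in(0,1)$ and $\chi\in C_c^\infty(0,1)$ with $\chi(s)=1$. For small real $\lambda$, the map $\tau_\lambda(t)=t+\lambda\chi(t)$ is a diffeomorphism of $[0,1]$ fixing the endpoints. Put
$$z_\lambda=z\circ\tau_\lambda,\qquad A_\lambda=(1+\lambda\chi')\,A\circ\tau_\lambda,\qquad h_\lambda=(1+\lambda\chi')\,h\circ\tau_\lambda .$$
By the chain rule, $z_\lambda\in\mathcal Z$ and
$$T_\lambda z_\lambda=(-h_\lambda,\Phi),\qquad\text{where }T_\lambda w=(w'+A_\lambda w,\ w(1)).$$

On the compact support of $\chi$, analyticity gives $\|A^{(k)}(t)\|+\|h^{(k)}(t)\|_0\le C^{k+1}k!$. So for small $\lambda$ the series
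$$A(\tau_\lambda(t))=A(t)+\sum_{k\ge1}\lambda^k\,\frac{\chi(t)^kA^{(k)}(t)}{k!}$$
converges uniformly in $t\in[0,1]$, and so does the corresponding series for $h$. Thus $T_\lambda$, in operator norm, and $h_\lambda\in L^2(0,1;L^2)$ are analytic in $\lambda$ near $0$.

By Fact B, $T_0$ is invertible. By the Neumann series, $T_\lambda^{-1}$ exists and is analytic near $0$. Hence $\lambda\mapsto z_\lambda=T_\lambda^{-1}(-h_\lambda,\Phi)\in\mathcal Z$ is analytic near $0$. So is $\lambda\mapsto z_\lambda(s)=z(s+\lambda)\in H^1$. ∎

To allow exponential growth, we use the weights $p_n(x)=\exp\big(n\sqrt{1+|x|^2}\big)$, $n\ge0$. Let $L^2_n=p_nL^2$ and $H^1_n=p_nH^1$, with norms $\|u/p_n\|_0$ and $\|u/p_n\|_1$. These spaces increase with $n$.

The functions $\nabla p_n/p_n$ and $\nabla^2p_n/p_n$ are bounded. So for any regular $c$, the operator $z\mapsto p_n^{-1}(L+c)(p_nz)$ has the form (1). Since $b$ and $\sigma$ are bounded, we also have
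$$\sup_{t\le1}\mathbb E\,p_n(X_t)<\infty\qquad\text{for all }n.\tag{2}$$

**Lemma 3 (occupation estimate).** *For $n\ge0$ and $\delta\in(0,1)$ there is $C$ such that, for all Borel $h$, all continuous $\Phi\in H^1_n$ and all $s\in[\delta,1]$,*
$$\mathbb E\int_\delta^1|h(t,X_t)|\,dt\le C\|h\|_{L^2(0,1;L^2_n)},\qquad \mathbb E|\Phi(X_s)|\le C\|\Phi\|_{H^1_n}.$$
*In particular, $(t,X_t)$ lies outside any given Lebesgue null set, $dt\times d\mathbb P$-almost everywhere.*

*Proof.* Let $\nu_t(dx)=p_n(x)\,\mathbb P(X_t\in dx)$. By (2), these measures have bounded mass. Put
$$\rho_t=\eta_\varepsilon*\nu_t,\qquad w_t=(1-\Delta)^{-1}\rho_t,\qquad y(t)=(\rho_t,w_t)=\|w_t\|_1^2=\|\rho_t\|_{-1}^2 .$$
Note that $\|w_t\|_2=\|\rho_t\|_0$. The constants below do not depend on $\varepsilon$.

Let $B$ and $q$ be the lower order coefficients of $p_n^{-1}Lp_n$. Apply Itô's formula to $p_n(X_t)\eta_\varepsilon(x-X_t)$ and take expectations. This gives, in time-integrated form,
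$$\rho'=\partial_{il}\,\eta_\varepsilon*(a^{il}\nu)-\partial_i\,\eta_\varepsilon*(B^i\nu)+\eta_\varepsilon*(q\nu).$$
For fixed $\varepsilon$ the right side is bounded in $L^2$. So $y$ is Lipschitz, and $y'=2(\rho',w)$ almost everywhere. Because $\nu\ge0$, we have the pointwise bounds
$$|\eta_\varepsilon*(a\nu)-a\rho|\le\omega(\varepsilon)\rho,\qquad|\eta_\varepsilon*(B\nu)|+|\eta_\varepsilon*(q\nu)|\le C\rho .$$
Moving the derivatives onto $w$ and using $\rho=(1-\Delta)w$, we get
$$\tfrac12y'\le\big(a^{il}\partial_{il}w,(1-\Delta)w\big)+\omega(\varepsilon)\|w\|_2^2+C\|w\|_2\|w\|_1 .$$
For small $\varepsilon$, Lemma 1 and Young's inequality now give
$$y'\le-\kappa\|\rho\|_0^2+C_1y.\tag{3}$$

The Fourier transform $\hat\rho_t(\zeta)$ is bounded by the mass of $\nu_t$. Splitting the integral $y=(2\pi)^{-d}\int|\hat\rho|^2(1+|\zeta|^2)^{-1}d\zeta$ at $|\zeta|^2=1/r$ gives
$$y\le Cr^{-d/2}+r\|\rho\|_0^2\qquad(r>0).\tag{4}$$
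Let $m=1+d/2$. Using (3), and then (4) with $r=\kappa t/(2C_1+2m)$, we find
$$(t^my)'\le-\kappa t^m\|\rho\|_0^2+(C_1+m)t^{m-1}y\le-\tfrac\kappa2t^m\|\rho\|_0^2+C .$$
Integrating from $0$ yields
$$s^m\|\rho_s\|_{-1}^2+\frac\kappa2\int_0^st^m\|\rho_t\|_0^2\,dt\le C\qquad(0<s\le1).\tag{5}$$

Now let $\varepsilon\to0$. By (5), integration against $\nu_t(dx)\,dt$ is an $L^2$-bounded functional on $C_c([\delta,1]\times\mathbb R^d)$. So this measure has a square integrable density, which is the first claim. For the second, put $z=|\Phi|/p_n$, so that $\|z\|_1=\|\Phi\|_{H^1_n}$. Since $z$ is continuous, Fatou's lemma and (5) give
$$\mathbb E|\Phi(X_s)|=\int z\,d\nu_s\le\liminf_{\varepsilon\to0}\,(z,\rho_s)\le C\|z\|_1 .\qquad∎$$

## 3. The volatility of a conditional expectation

For an Itô process with $dV=K\,dW+k\,dt$, write $\operatorname{vol}V=K$. Volatilities and gradients are row vectors. By Fact A, every $\mathbb P$-local martingale is an Itô process. Functions of $(t,x)$ are taken in jointly Borel versions. By Lemma 3, the choice of version does not affect $dt\times d\mathbb P$-a.e. statements.

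**Lemma 4 (Feynman–Kac formula).** *Let $c$ be regular and put $D_t=e^{\int_0^tc}$. Let $\Phi\in H^1_n$ be continuous. Let $h\in L^2(0,1;L^2_n)$ be analytic from $(0,1)$ to $L^2_n$, with $\mathbb E\int_0^1|h(t,X_t)|\,dt<\infty$. Define the Itô process*
$$V_t=\mathbb E\Big[D_1\Phi(X_1)+\int_t^1D_s\,h(s,X_s)\,ds\ \Big|\ \mathcal F_t\Big].$$
*Then there is $u\in C([0,1];H^1_n)$, analytic on $(0,1)$ and with $u(1)=\Phi$, such that*
$$V_t=D_t\,u(t,X_t),\qquad\operatorname{vol}V_t=D_t\,(\nabla u\,\sigma)(t,X_t)\qquad dt\times d\mathbb P\text{-a.e.}$$

*Proof.* Let $z\in\mathcal Z$ be the solution in Lemma 2 for the operator $p_n^{-1}(L+c)p_n$ and the data $h/p_n$, $\Phi/p_n$. Put $u=p_nz$. Only the last two identities need proof.

By reflection in $t$, mollification and cutoff, choose $z_k\in C_c^\infty([0,1]\times\mathbb R^d)$ with $z_k\to z$ in $\mathcal Z$. Put $u_k=p_nz_k$ and $h_k=-(\partial_t+L+c)u_k$. Then
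$$(u_k,\nabla u_k,h_k)\to(u,\nabla u,h)\ \text{ in }L^2(0,1;L^2_n),\qquad u_k(1)\to\Phi\ \text{ in }H^1_n.\tag{6}$$
Fix $\delta\in(0,1)$. By the ordinary Itô formula and the definition of $V$, the process
$$R^k_t=D_tu_k(t,X_t)-V_t+\int_\delta^tD_s\,(h_k-h)(s,X_s)\,ds,\qquad\delta\le t\le1,$$
is a continuous martingale, with volatility $D_t(\nabla u_k\,\sigma)(t,X_t)-\operatorname{vol}V_t$.

Since $V_1=D_1\Phi(X_1)$, Lemma 3 and (6) give $\mathbb E|R^k_1|\to0$. By Doob's maximal inequality, $\sup_t|R^k_t|\to0$ in probability. For continuous martingales, this implies that the quadratic variations tend to $0$ in probability. So $R^k$ and $\operatorname{vol}R^k$ tend to $0$ in measure on $[\delta,1]\times\Omega$.

On the other hand, by Lemma 3 and (6), they tend in measure to
$$D_tu(t,X_t)-V_t\qquad\text{and}\qquad D_t(\nabla u\,\sigma)(t,X_t)-\operatorname{vol}V_t .$$
Both limits therefore vanish. Since $\delta$ is arbitrary, the lemma follows. ∎

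The last lemma is elementary.

**Lemma 5 (zero sets).** *Let $U:(0,1]\to L^2(\mathbb R^d;\mathbb R^m)$ be continuous, and analytic on $(0,1)$. Let $P$ be a polynomial on $\mathbb R^m$. If $P(U(1,x))\ne0$ for a.e. $x$, then $P(U(t,x))\ne0$ for a.e. $(t,x)$.*

*Proof.* Cover $(0,1)$ by countably many subintervals $|t-s|<r$ on which $U(t)=\sum_kU_k\,(t-s)^k$ with $\sum_k\|U_k\|_0r^k<\infty$. Then $\sum_k|U_k(x)|r^k<\infty$ for a.e. $x$. Outside a single null set of $x$, all these series converge, and any two agree at the rational points of their common interval, hence on all of it. They define a jointly measurable version of $U$ that is analytic in $t\in(0,1)$ for a.e. $x$.

Choose $t_k\uparrow1$ with $U(t_k,x)\to U(1,x)$ for a.e. $x$. Then for a.e. $x$ the analytic function $t\mapsto P(U(t,x))$ is not identically zero, so it has at most countably many zeros. Apply Fubini's theorem. ∎

## 4. Proof of the theorem

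By Girsanov's theorem, under $\tilde{\mathbb P}$ the process $X$ solves the same equation with the regular drift $b+\sigma\gamma$. So we may assume $\gamma=0$ and $\tilde{\mathbb P}=\mathbb P$. Put
$$D^0_t=e^{\int_0^t\beta},\qquad D^j_t=e^{\int_0^t(\alpha^j+\beta)}.$$

**Step 1: the density.** By (H2), the functions $G$ and $F^jG$ and their gradients grow at most exponentially. So $G$ and $F^jG$ belong to $H^1_n$ for some $n$. By (2), $\xi$ and $\xi F^j(X_1)$ are square integrable. Since $\xi>0$, the measure $\mathbb Q$ is well defined and equivalent to $\mathbb P$, and $Y$ is continuous and strictly positive.

Lemma 4 with $(c,\Phi,h)=(\beta,G,0)$ gives a function $u$ with $u(1)=G$ and
$$Y_t=D^0_t\,u(t,X_t),\qquad\operatorname{vol}Y_t=D^0_t\,(\nabla u\,\sigma)(t,X_t)\qquad\text{a.e.}\tag{7}$$

**Step 2: the prices.** Put $h^j=uf^j+g^j$ and $n'=n+N+1$. By (H3), $h^j$ is a bounded analytic map from $(0,1)$ to $L^2_{n'}$. By (7), $Y_tr^j_t=D^j_t\,h^j(t,X_t)$ almost everywhere. Moreover, by (2) and the Cauchy–Schwarz inequality,
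$$\mathbb E\Big[\xi\int_0^1|r^j_t|\,dt\Big]=\mathbb E\int_0^1Y_t|r^j_t|\,dt\le C\,\mathbb E\int_0^1(Y_t+1)e^{N|X_t|}\,dt<\infty .$$
Hence $\psi^j\in L^1(\mathbb Q)$, so $S$ is well defined. The same bound shows that $\mathbb E\int_0^1|h^j(t,X_t)|\,dt<\infty$. Bayes' formula gives
$$S^j_t=\int_0^tr^j_s\,ds+\frac{V^j_t}{Y_t},\qquad V^j_t=\mathbb E\Big[D^j_1\,(F^jG)(X_1)+\int_t^1D^j_s\,h^j(s,X_s)\,ds\ \Big|\ \mathcal F_t\Big].$$

Apply Lemma 4 to $V^j$, with weight index $n'$. Call the resulting function $v^j$, so that $v^j(1)=F^jG$. By Itô's formula for a quotient and (7),
$$\operatorname{vol}S^j_t=\frac{D^0_tD^j_t}{Y_t^2}\,\big((u\nabla v^j-v^j\nabla u)\,\sigma\big)(t,X_t)\qquad\text{a.e.}\tag{8}$$

**Step 3: the rank.** Let $\Gamma(t,x)$ be the $J\times d$ matrix with rows $u\nabla v^j-v^j\nabla u$. At $t=1$ these rows equal $G^2\nabla F^j$. So $\det(\Gamma^*\Gamma)(1,x)\ne0$ for a.e. $x$, by (H2).

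Up to a power of $p_{n'}$, this determinant is a polynomial in $U=(u,\nabla u,v,\nabla v)/p_{n'}$. By Lemma 5, $\Gamma$ has rank $d$ for a.e. $(t,x)$. By (8), Lemma 3 and the invertibility of $\sigma$, the $J\times d$ matrix $\Sigma=\operatorname{vol}S$ has rank $d$, $dt\times d\mathbb P$-almost everywhere.

**Step 4: the representation.** Let $M$ be a $\mathbb Q$-local martingale. Then $YM$ is a $\mathbb P$-local martingale, so $M=(YM)/Y$ is an Itô process. Let $K=\operatorname{vol}M$. Define the predictable process
$$\Theta=K(\Sigma^*\Sigma)^{-1}\Sigma^*$$
where $\Sigma$ has rank $d$, and put $\Theta=0$ elsewhere.

Then $\Theta\Sigma=K$ almost everywhere. In particular $\int_0^1|\Theta\Sigma|^2dt<\infty$ a.s., so $\Theta$ is integrable with respect to the continuous $\mathbb Q$-martingale $S$. The continuous $\mathbb Q$-local martingale $M-M_0-\int\Theta\,dS$ starts at $0$ and has quadratic variation $\int|K-\Theta\Sigma|^2dt=0$. It therefore vanishes. ∎

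## Remark on versions of $F$ and $G$

The proof in [KP] also takes $F$ and $G$ continuous: there $G$ and $F^jG$ are the terminal values of continuous functions. Under the Hölder hypothesis of [KP], arbitrary Borel versions are allowed too, because $X_1$ then has a density. We include the argument for completeness. Nothing above depends on it.

Let $\mu\in(0,1]$ be the Hölder exponent of $b$ and $\sigma$. Let $\ell(t)\in[0,\infty]$ be the supremum of $|\mathbb E\varphi(X_t)|$ over $\varphi\in C_c^\infty$ with $\|\varphi\|_0\le1$. When finite, it is the $L^2$ norm of the density of $X_t$. By Lemma 3, $\ell\in L^2(\delta,1)$ for every $\delta>0$. Fix $r\in(0,1)$ with $\ell(r)<\infty$, and let $s\in(r,1]$.

A time-independent operator as in Fact B generates a holomorphic semigroup on $V'$ with domain $V$ (see [ADF, Section 2]). So $z(t)=e^{(s-t)L(s)}\varphi$ satisfies $\|z(t)\|_0+(s-t)\|z(t)\|_2\le C\|\varphi\|_0$, uniformly in $s$. Approximating $z$ as in Lemma 4 gives
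$$\mathbb E\varphi(X_s)=\mathbb Ez(r,X_r)+\mathbb E\int_r^s\big((L(t)-L(s))z(t)\big)(X_t)\,dt .$$
Therefore
$$\ell(s)\le C\ell(r)+C\int_r^s(s-t)^{\mu-1}\ell(t)\,dt .$$
After $\lceil1/\mu\rceil$ iterations the kernel is bounded, so $\ell(1)<\infty$.

Passing to the continuous versions of $F$ and $G$ thus changes neither $\xi$ nor $\psi$. The proof of the theorem applies to those versions, since it uses positivity of $G$ only through $\xi>0$ a.s. and $G>0$ a.e.
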